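\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[text={6in,8.6in},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\hn}{\mathbb{H}^{N}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\mass}{\mathbf{M}}
\numberwithin{equation}{section}

\begin{document}

\title[Poincar\'e inequalities and the critical exponent]{Sharp L$^p$-Poincar\'e and isoperimetric inequalities\\ in terms of the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete $N$-manifold with sectional curvature at most $-1$ and critical exponent $\delta<N-1$. For $1\le p\le2$ we prove that the best constant in the L$^p$-Poincar\'e inequality on $M$ is at least that of the half-line with weight $(\cosh r)^{1+\delta}(\sinh r)^{N-2-\delta}$. Fuchsian manifolds give equality. For $p=2$ this is the Elstrodt--Patterson--Sullivan bound, and for $p=1$ it is a sharp bound for the Cheeger constant. On hyperbolic manifolds we also improve the linear isoperimetric inequality of Connell, McReynolds and Wang for cycles of every dimension larger than $\delta$, with a constant which is optimal for each integer $\delta$. The comparison fails for every $p>2$.
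\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complete simply connected manifold of dimension $N\ge2$ with sectional curvature at most $-1$. Let $\Gamma$ be a discrete torsion-free group of isometries of $X$, and set $M=\Gamma\backslash X$. The \emph{critical exponent} of $M$ is
\[
\delta:=\inf\Big\{s>0:\ \sum_{\gamma\in\Gamma}e^{-s\,{\rm dist}(o,\gamma o)}<\infty\Big\},\qquad o\in X .
\]
For $p\ge1$ we denote by $\lambda_p(M)$ the largest constant such that
\begin{equation}\label{poincare}
\int_M|\nabla u|^p\dd v\ge\lambda_p(M)\int_M|u|^p\dd v
\end{equation}
for all compactly supported Lipschitz functions $u$. Thus $\lambda_2(M)$ is the bottom of the spectrum of the Laplacian and $\lambda_1(M)$ is the Cheeger constant. On the hyperbolic space one has $\lambda_p(\hn)=[(N-1)/p]^p$, see e.g.\ \cite[Lemma 2.1]{BDGG} for $p>1$.

If $X=\hn$ and $p=2$, the effect of passing to a quotient is described by the formula of Elstrodt, Patterson and Sullivan \cite{Su87}:
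\begin{equation}\label{EPS}
\lambda_2(M)=\begin{cases}(N-1)^2/4&\text{if }\delta\le(N-1)/2,\\ \delta(N-1-\delta)&\text{if }\delta\ge(N-1)/2.\end{cases}
\end{equation}
This formula rests on the superposition of eigenfunctions, which is not available for $p\ne2$.

The case $p=1$ belongs to a family of filling problems. If $Z$ is an $(m-1)$-dimensional boundary in $M$, let $\mass(Z)$ be its volume and let $\Fill(Z)$ be the infimum of the volumes of its fillings. Liu and Wang \cite{LW} showed that $\Fill(Z)\le C\,\mass(Z)$ when $m=2$ and $\delta<1$. The best general estimate we know of is the following.

\begin{prop}[Connell, McReynolds and Wang \cite{CMW}]\label{cmw}
Assume that the curvature of $X$ is also bounded below, and let $m$ be an integer with $\delta+1<m\le N$. Then every smooth $(m-1)$-dimensional boundary $Z$ in $M$ satisfies
\[
\mass(Z)\ge(m-1-\delta)\Fill(Z).
\]
In particular $\lambda_1(M)\ge N-1-\delta$.
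\end{prop}

These constants are sharp as $\delta\to0$, but in general they are not. For instance, Hijazi, Montiel and Raulot \cite{HMR} proved that a convex cocompact hyperbolic manifold with $\delta\le(N-3)/2$ has Cheeger constant $N-1$. Their argument uses the sign of the Yamabe invariant at infinity, and it gives no lower bound once that sign is negative. This leads to the following question.

\medskip\noindent{\it Problem.} What are the optimal constants, in terms of the dimension and of $\delta$, in Proposition \ref{cmw} and in \eqref{poincare}?
\medskip

We answer it for $1\le p\le2$ and every integer value of $\delta$; for the filling inequality with $m<N$ we assume constant curvature. The extremal manifolds are the Fuchsian ones. Our bounds hold for all real $\delta<m-1$, and they improve the constant $m-1-\delta$ whenever $\delta>0$, for some $\delta$ by a factor at least $\sqrt{m-1}$. We also settle the case of equality among convex cocompact hyperbolic manifolds, and we show that the restriction $p\le2$ cannot be removed.

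We use the vector field method for Hardy and Poincar\'e inequalities, in the L$^p$ form of \cite{Tid} and \cite[Section 5]{BDGG}. The starting field $V$ is the average of the gradients of the Busemann functions with respect to a Patterson--Sullivan density. Up to a constant it is the generator of the natural flow of \cite{CMW}, which has its origin in \cite{BCG}; related computations on the boundary appear in \cite{Na}. The new point is that $\operatorname{artanh}|V|$ can play the role of the distance from the core of a Fuchsian manifold. We change the length of $V$ by a nonlinear profile, and we show that the resulting error, a variance, has a favorable sign if the profile is sublinear. A sublinear profile giving the sharp constant exists for $p\le2$.

The results are stated in Section \ref{results}. Section \ref{oneD} constructs the profile. Theorems \ref{main} and \ref{cycles} are proved in Section \ref{proofmain}, the rigidity statement in Section \ref{proofrigid}, and the counterexample for $p>2$ in Section \ref{proofcounter}.

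\section{Preliminaries and results}\label{results}

Fix an integer $m\ge2$ and a real number $0\le\delta<m-1$. We write
\[
Q:=m-1,\qquad a:=m-2-\delta>-1,\qquad b:=1+\delta,\qquad t:=\tanh r,
\]
and
\[
J(r):=(\sinh r)^{a}(\cosh r)^{b},\qquad \kappa(r):=\frac{J'(r)}{J(r)}=\frac at+bt .
\]
The model constants are
\begin{equation}\label{model}
\Lambda_p(m,\delta):=\inf_{w}\frac{\int_0^\infty|w'|^pJ\dd r}{\int_0^\infty|w|^pJ\dd r},\qquad
h(m,\delta):=\inf_{r>0}\frac{J(r)}{\int_0^rJ},
\end{equation}
where $w\not\equiv0$ is Lipschitz with compact support in $[0,\infty)$. No condition is imposed at $r=0$.

\begin{lem}\label{basic}
The following statements hold.
\begin{itemize}
\item[(i)] $\Lambda_1(m,\delta)=h(m,\delta)\ge Q-\delta$, with strict inequality if $\delta>0$. Moreover
\[
(h(m,\delta)/p)^p\le\Lambda_p(m,\delta)\le(Q/p)^p\qquad\text{for all }p\ge1.
\]
\item[(ii)] If $m\ge3$, then $h(m,\delta)=Q$ if and only if $\delta\le(m-3)/2$.
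\item[(iii)] $\Lambda_2(m,\delta)=k(Q-k)$, where $k=\max\{\delta,Q/2\}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $\int|w|J\le\int|w'(r)|\big(\int_0^rJ\big)\dd r$, so $\Lambda_1\ge h$. Approximating the indicator functions of the intervals $[0,r]$ gives the reverse inequality. Next,
\begin{equation}\label{tJ}
(tJ)'=(Q-\delta+\delta t^2)J,
\end{equation}
so that $J/\int_0^rJ>Q-\delta$ for every $r$. This quotient tends to $+\infty$ as $r\to0$ and to $Q$ as $r\to\infty$, which proves the claims on $h$. The lower bound for $\Lambda_p$ follows by applying the case $p=1$ to $|w|^p$ and using H\"older's inequality. For the upper bound take truncations of $e^{-\beta r}$ and let $\beta\downarrow Q/p$.

(ii) Note that $\kappa-Q=(1-t)(a/t-b)$, and that $a\ge b$ means $\delta\le(m-3)/2$. If $a\ge b$, then $J'\ge QJ$ and $J(0)=0$, whence $h=Q$. If $a<b$, then $QJ-J'$ is asymptotic to a positive multiple of $e^{(Q-2)r}$. Since $Q\ge2$, we get $Q\int_0^rJ-J(r)\to+\infty$, whence $h<Q$.

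(iii) Integrating $(k\,t\,Jw^2)'$ and using \eqref{tJ} we find
\[
\int(w')^2J\ge\int\big[k(Q-\delta)-k(k-\delta)t^2\big]w^2J\ge k(Q-k)\int w^2J.
\]
This is sharp by (i) if $\delta\le Q/2$, and by the choice $w=(\cosh r)^{-\delta}$ otherwise.
\end{proof}

We call a hyperbolic manifold $\Gamma\backslash\hn$ \emph{Fuchsian} if $\Gamma$ preserves a totally geodesic subspace $\mathbb H^{k+1}$, $0\le k\le N-2$, and acts cocompactly on it. Then $\delta=k$, and the hypersurface at distance $r$ from $\Gamma\backslash\mathbb H^{k+1}$ has area proportional to $J(r)$, with $m=N$. Such manifolds exist for all $k$ and $N$ by \cite{Bo}.

Our first result requires neither a lower curvature bound nor any finiteness assumption on $\Gamma$.

\begin{thm}\label{main}
Let $M$ be a complete $N$-manifold with sectional curvature at most $-1$ and critical exponent $\delta<N-1$. Then for every $1\le p\le2$
\begin{equation}\label{eqmain}
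\lambda_p(M)\ge\Lambda_p(N,\delta).
\end{equation}
In particular, the Cheeger constant of $M$ is at least $h(N,\delta)$. Equality holds in \eqref{eqmain} if $M$ is Fuchsian.
\end{thm}

By Lemma \ref{basic}(iii), the case $p=2$ is the lower bound contained in \eqref{EPS}. The case $p=1$, Lemma \ref{basic}(ii) and H\"older's inequality give the following extension of the result of \cite{HMR} quoted above.

\begin{cor}
Let $M$ be as in Theorem \ref{main}, with $N\ge3$ and $\delta\le(N-3)/2$. Then $\lambda_p(M)\ge[(N-1)/p]^p$ for all $p\ge1$.
\end{cor}

For $p=2$ every hyperbolic manifold with $\delta<N-1$ gives equality in \eqref{eqmain}. For $p<2$ the inequality is rigid.

\begin{thm}\label{rigid}
Let $M$ be a convex cocompact hyperbolic $N$-manifold with $\delta<N-1$, and let $1\le p<2$. Assume that $\Lambda_p(N,\delta)<[(N-1)/p]^p$; for $p=1$ and $N\ge3$ this means $\delta>(N-3)/2$. Then equality holds in \eqref{eqmain} if and only if $M$ is Fuchsian.
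\end{thm}

We turn to higher codimension. From now on chains are integral currents with compact support, $\mass$ is the mass, and $\Fill(Z):=\inf\{\mass(T):\partial T=Z\}$.

\begin{thm}\label{cycles}
Let $M$ be a complete hyperbolic $N$-manifold with critical exponent $\delta$, and let $m$ be an integer with $\delta+1<m\le N$.
\begin{itemize}
\item[(i)] Every $(m-1)$-dimensional boundary $Z$ in $M$ satisfies
\begin{equation}\label{eqfill}
\mass(Z)\ge h(m,\delta)\Fill(Z).
\end{equation}
\item[(ii)] Every $m$-dimensional immersed minimal submanifold $\Sigma$ of $M$, without boundary but not necessarily complete, satisfies $\lambda_p(\Sigma)\ge\Lambda_p(m,\delta)$ for $1\le p\le2$.
\end{itemize}
Both constants are optimal for every $N\ge m$ and every $\delta\in\{0,1,\dots,m-2\}$.
\end{thm}

\begin{rem}
When $\delta=m-2$ the constant in Proposition \ref{cmw} equals $1$, whereas $h(m,m-2)\ge\sqrt{m-1}$. Indeed, $g=\min\{\sqrt Q\,t,1\}$ then satisfies $(gJ)'\ge\sqrt Q\,J$. For $m=3$ one finds $h(3,1)=2/\alpha=1.667\ldots$, where $\alpha=\coth\alpha$. Vargas Pallete and Viana \cite{VV} proved that Fuchsian manifolds maximize the Cheeger constant among quasi-Fuchsian $3$-manifolds. Theorem \ref{main} provides a lower bound which matches their upper bound at $\delta=1$.
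\end{rem}

\begin{rem}
We do not claim that the constants are optimal for non-integer $\delta>(m-3)/2$ and $p<2$. For $m<N$ our proof needs constant curvature, while Proposition \ref{cmw} allows pinched curvature.
\end{rem}

Finally, the range of $p$ in Theorem \ref{main} cannot be enlarged.

\begin{thm}\label{counter}
For every $p>2$ there is a convex cocompact hyperbolic surface $M$, with critical exponent $\delta<1$, such that $\lambda_p(M)<\Lambda_p(2,\delta)$.
\end{thm}

\section{A related Riccati inequality on the half-line}\label{oneD}

For a function $g$ of $t\in[0,1)$ we set
\begin{equation}\label{L}
\mathcal Lg:=(1-t^2)\,g'(t)+\frac{g(t)}t\,(a+bt^2).
\end{equation}
In the variable $r$ this is $J^{-1}\frac{\rm d}{{\rm d}r}(gJ)$. For $s\ge0$ we put $\Phi_1(s):=0$, and $\Phi_p(s):=(p-1)s^{q}$ if $p>1$, where $q=p/(p-1)$.

\begin{lem}\label{profile}
Let $1\le p\le2$ and $\lambda:=\Lambda_p(m,\delta)$. There is a bounded continuous function $g$ on $[0,1)$, with $g(0)=0$ and of class $C^1$ except for at most one corner in $(0,1)$, such that
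\begin{equation}\label{gprop}
0\le g'(t)\le\frac{g(t)}t,\qquad \mathcal Lg\ge\lambda+\Phi_p(g).
\end{equation}
At a corner, \eqref{gprop} holds for both one-sided derivatives. Furthermore:
\begin{itemize}
\item[(a)] if $p=1$, then $g\in C^1([0,1))$ and $g\le1$;
\item[(b)] if $p<2$ and $\delta>0$, then for all $t$ outside a countable set one has $g'<g/t$ or $\mathcal Lg>\lambda+\Phi_p(g)$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1: the exact solution.} Since $J^{-1}\int_0^rJ\sim r/(a+1)$ as $r\to0$, the contraction principle gives near $r=0$ a solution of
\[
y(r)=\frac1{J(r)}\int_0^r\big(\lambda+\Phi_p(|y|)\big)J .
\]
It is positive for $r>0$ and $C^1$ up to $r=0$, and it satisfies
\begin{equation}\label{riccati}
y_r+\kappa y=\lambda+\Phi_p(y),\qquad y(0)=0,\qquad y_r(0)=c_0:=\frac{\lambda}{Q-\delta}.
\end{equation}
We claim that $y$ is global and bounded. If $p=1$, then $y\le1$ by the definition of $h$. If $p>1$, set $w=\exp\big(-\int_0^ry^{q-1}\big)$, so that
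\[
(y\,w^pJ)_r=(\lambda w^p-|w_r|^p)J.
\]
Given $\rho>0$ in the interval of existence, use in \eqref{model} the function equal to $w$ on $[0,\rho]$ and to $w(\rho)(1+\rho-r)_+$ afterwards. This gives $y(\rho)J(\rho)\le\int_\rho^{\rho+1}J$, and the claim follows.

\emph{Step 2: monotonicity of $y/t$.} Regard $c:=y/t$ as a function of $t$, with $c(0)=c_0$. Then \eqref{riccati} becomes
\begin{equation}\label{ceq}
t(1-t^2)\,c'(t)=F(t^2,c(t)),\qquad F(x,k):=\lambda+\Phi_p(k\sqrt x)-k(Q-\delta+\delta x).
\end{equation}
Observe that $F(0,k)=(Q-\delta)(c_0-k)$. Since $q\ge2$, the function $F(\cdot,k)$ is convex; this is the only place where $p\le2$ is used. If $p=1$, it is also nonincreasing.

If $p>1$, the minimum over $k\ge0$ of the convex function $F(1,k)=\lambda+(p-1)k^q-Qk$ equals $\lambda-(Q/p)^p\le0$. We let $k_*>0$ be its largest zero. If $p=1$, we put $k_*=0$. We claim that
\begin{equation}\label{claim}
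c'(t_1)\le0\qquad\text{whenever }t_1\in(0,1)\text{ and }c(t_1)>k_* .
\end{equation}
Suppose instead that $c'(t_1)>0$ and $k:=c(t_1)>k_*$. Then $F(t_1^2,k)>0$. There is $t_0\in[0,t_1)$ with $F(t_0^2,k)\le0$: take $t_0=0$ if $k\ge c_0$, and otherwise take the first point where $c=k$. For $p=1$ this is already a contradiction.

For $p>1$, convexity gives $F(x,k)>0$ for $t_1^2\le x\le1$. By \eqref{ceq}, $c$ cannot return to the value $k$ after $t_1$. Hence $\liminf_{r\to\infty}y\ge k>k_*$. As $y$ is bounded and $\kappa\to Q$, the derivative
\[
y_r=F(1,y)+(Q-\kappa)y
\]
is bounded below by a positive constant for large $r$. This is impossible, and \eqref{claim} is proved.

\emph{Step 3: definition of $g$.} A linear function $g=kt$ satisfies $\mathcal Lg-\lambda-\Phi_p(g)=-F(t^2,k)$. If $c_0\le k_*$, which forces $p>1$, we take $g=k_*t$. Then $F(0,k_*)\le0=F(1,k_*)$, and \eqref{gprop} follows by convexity.

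If $c_0>k_*$, let $T$ be the first value of $t$ at which $c=k_*$ or $y_r=0$, with $T=1$ if there is none. We take $g=y$ on $[0,T)$, where \eqref{gprop} holds by \eqref{riccati} and \eqref{claim}. If $T<1$, we continue as follows.
\begin{itemize}
\item If $c(T)=k_*$, then $p>1$ and $c'(T)\le0$. Hence $F(T^2,k_*)\le0=F(1,k_*)$, and $g=k_*t$ satisfies \eqref{gprop} on $[T,1)$.
\item Otherwise $y_r$ has its first zero at $r_T=\operatorname{artanh}T$. There $0\ge y_{rr}=-\kappa' y$, so $\kappa'(r_T)\ge0$. Since $\kappa'=(bt^2-a)/\sinh^2r$, the function $\kappa$ is nondecreasing on $[r_T,\infty)$. We continue $g$ by the constant $y(r_T)$. Then $g$ is $C^1$, and
\[
\mathcal Lg=\kappa g\ge\kappa(r_T)\,g=\lambda+\Phi_p(g)\qquad\text{on }[T,1).
\]
\end{itemize}
This proves \eqref{gprop} and (a).

It remains to prove (b). On a constant piece, $g'=0<g/t$. On a linear piece, $F(\cdot,k_*)$ is strictly convex and therefore negative in the interior. Where $g=y$, the function $c$ is real analytic. It is not constant, because under the assumptions of (b) no function $F(\cdot,k)$ with $k>0$ vanishes on an interval. So $g/t-g'=-tc'$ has only isolated zeros there.
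\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{cycles}}\label{proofmain}

For a vector field $Y$ and a subspace $\Pi\subset T_xM$, let $\Div_\Pi Y:=\sum_i\langle\nabla_{e_i}Y,e_i\rangle$, where $(e_i)$ is an orthonormal basis of $\Pi$. The first lemma is the standard vector field inequality, cf.\ \cite{Tid,BDGG}.

\begin{lem}\label{field}
Let $\Sigma$ be either $M$ or an immersed minimal submanifold of $M$. Let $Y$ be a locally Lipschitz vector field on $M$, with $|Y|\le1$ if $p=1$. Then, for every compactly supported Lipschitz function $u$ on $\Sigma$,
\[
\int_\Sigma|\nabla u|^p\dd v\ge\int_\Sigma\big(\Div_{T\Sigma}Y-\Phi_p(|Y|)\big)|u|^p\dd v .
\]
\end{lem}

\begin{proof}
Since the mean curvature vanishes, the divergence theorem gives
\[
\int_\Sigma|u|^p\Div_{T\Sigma}Y\dd v\le p\int_\Sigma|u|^{p-1}|Y||\nabla u|\dd v.
\]
For $p>1$ we conclude by Young's inequality.
\end{proof}

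For $\xi\in\partial_\infty X$ let $B_\xi$ be the Busemann function with $B_\xi(o)=0$, and set $\nu_\xi:=\nabla B_\xi$. By \cite{HI} and Hessian comparison, $B_\xi$ is of class $C^2$, its Hessian is locally bounded uniformly in $\xi$, and
\begin{equation}\label{hess}
|\nu_\xi|=1,\qquad \Hess B_\xi\ge I-\nu_\xi\otimes\nu_\xi ,
\end{equation}
with equality when $X=\hn$.

Assume now that $\Gamma$ has no fixed point in $\partial_\infty X$. Then $\Gamma$ is nonelementary, and it has a Patterson--Sullivan density \cite{Pa,Su79,Ro}. This is a family of nonzero finite measures $(\mu_x)_{x\in X}$, whose support is the limit set of $\Gamma$, such that
\[
\gamma_*\mu_x=\mu_{\gamma x}\quad(\gamma\in\Gamma),\qquad {\rm d}\mu_x(\xi)=e^{-\delta B_\xi(x)}\dd\mu_o(\xi).
\]
Let $\bar\mu_x$ be the probability measure proportional to $\mu_x$. We consider the mean and the covariance of $\nu_\xi(x)$:
\[
V:=\int\nu_\xi\dd\bar\mu_x(\xi),\qquad S:=\int\nu_\xi\otimes\nu_\xi\dd\bar\mu_x(\xi)-V\otimes V .
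\]
Both are $\Gamma$-invariant, so they descend to $M$. On $M$ we write $t:=|V|$, and $e:=V/t$ where $t>0$. Since $\bar\mu_x$ is not a Dirac mass, $t<1$. Also
\begin{equation}\label{trS}
S\ge0,\qquad \tr S=1-t^2 .
\end{equation}
Differentiation under the integral sign shows that $V$ is $C^1$ and that $\nabla V=\int\Hess B_\xi\dd\bar\mu_x-\delta S$. By \eqref{hess}, the symmetric tensor $H:=\nabla V$ is therefore of the form
\begin{equation}\label{H}
H=I-V\otimes V-(1+\delta)S+R,\qquad R\ge0,
\end{equation}
and $R=0$ if $X=\hn$. The next lemma is the key estimate.

\begin{lem}\label{key}
Let $g\in C^1([0,1))$ satisfy $g(0)=0$ and $0\le g'\le g/t$. Set $Y:=g(t)\,V/t$, with $Y=0$ where $V=0$. Then $Y$ is a $C^1$ vector field, and the following hold.
\begin{itemize}
\item[(i)] With $m=N$ in \eqref{L},
\begin{equation}\label{keyN}
\Div Y\ge\mathcal Lg(t)+(1+\delta)\Big(\frac{g(t)}t-g'(t)\Big)\langle Se,e\rangle ,
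\end{equation}
where the last term is nonnegative and is read as zero if $t=0$.
\item[(ii)] If $X=\hn$, then $\Div_\Pi Y\ge\mathcal Lg(t)$ for every $m$-dimensional subspace $\Pi$.
\end{itemize}
\end{lem}

\begin{proof}
The map $v\mapsto g(|v|)v/|v|$ is $C^1$ on the open unit ball, so $Y$ is $C^1$. Put $c:=g/t$ and $d:=c-g'$, so that $0\le d\le c$. At a point where $t>0$ we have
\[
\nabla_vY=(cI-d\,e\otimes e)Hv.
\]
Let $P$ be the orthogonal projection onto an $m$-dimensional subspace $\Pi$. Since $H$ is symmetric,
\[
\Div_\Pi Y=\tr(AH),\qquad A:=cP-\frac d2\,(Pe\otimes e+e\otimes Pe).
\]
We insert \eqref{H}. With $\theta:=|Pe|^2\le1$,
\begin{equation}\label{first}
\tr\big(A(I-t^2e\otimes e)\big)=cm-\theta\big(d+(c-d)t^2\big)\ge c(m-1)+(1-t^2)g'.
\end{equation}
On the other hand, \eqref{L} can be written as
\begin{equation}\label{L2}
\mathcal Lg=c(m-1)+(1-t^2)g'-(1+\delta)\,c\,(1-t^2).
\end{equation}

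In case (i), $P=I$ and $A=cI-d\,e\otimes e\ge0$. Thus $\tr(AR)\ge0$, and by \eqref{trS}
\[
\tr(AS)=c(1-t^2)-d\langle Se,e\rangle.
\]
Together with \eqref{first} and \eqref{L2} this gives \eqref{keyN}.

In case (ii), $R=0$, and it suffices to show that $\tr(AS)\le c(1-t^2)$. By \eqref{trS} this follows if $A\le cI$. Given a vector $v$, let $\sigma:=\langle Pe,v\rangle$ and $\tau:=\langle e-Pe,v\rangle$. Then $|\tau|\le|v-Pv|$, and
\[
\langle(cI-A)v,v\rangle=c\,|v-Pv|^2+d\,\sigma(\sigma+\tau)\ge d\,(\tau^2+\sigma^2+\sigma\tau)\ge0 .
\]

Finally, where $t=0$ we have $\nabla Y=g'(0)H$. Hence $\Div_\Pi Y\ge g'(0)(m-1-\delta)=\mathcal Lg(0)$.
\end{proof}

\begin{rem}\label{corner}
If $g$ has a corner at $t_0\in(0,1)$, then $Y$ is locally Lipschitz. On any submanifold $\Sigma$, the tangential gradients of $t$ and of $c(t)$ vanish almost everywhere on $\{t=t_0\}$. Hence the conclusions of Lemma \ref{key}, with $\Pi=T\Sigma$, hold almost everywhere on $\Sigma$, with either one-sided derivative at $t_0$.
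\end{rem}

\noindent{\bf Proof of Theorem \ref{main} and of Theorem \ref{cycles}.}
We take $m=N$ in the case of Theorem \ref{main}. We first produce a vector field $Y$ on $M$ such that
\begin{equation}\label{goal}
\Div_\Pi Y-\Phi_p(|Y|)\ge\Lambda_p(m,\delta)\qquad\text{for all $m$-planes }\Pi,
\end{equation}
and such that, if $p=1$, $Y$ is $C^1$ and $|Y|\le1$.

If $\Gamma$ fixes a point $\xi\in\partial_\infty X$, then $\nu_\xi$ is $\Gamma$-invariant and $\Div_\Pi\nu_\xi\ge Q$ by \eqref{hess}. For $Y=(Q/p)^{p-1}\nu_\xi$ the left hand side of \eqref{goal} is at least $(Q/p)^p\ge\Lambda_p(m,\delta)$. If $\Gamma$ has no such fixed point, we apply Lemma \ref{key} to the function $g$ of Lemma \ref{profile}. As $|Y|=g(t)$, we obtain \eqref{goal}, in the sense of Remark \ref{corner} if $g$ has a corner.

Now \eqref{eqmain} and Theorem \ref{cycles}(ii) follow from Lemma \ref{field}. If $M$ is Fuchsian, test functions depending only on the distance from its core show that $\lambda_p(M)\le\Lambda_p(N,\delta)$. This completes the proof of Theorem \ref{main}.

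To prove \eqref{eqfill} we deform a filling along a flow, as in \cite{CMW}. Take $p=1$ and write $h=h(m,\delta)$. The flow $\varphi_s$ of $-Y$ is complete and $C^1$. By \eqref{goal}, its Jacobian on any $m$-plane is at most $e^{-hs}$ for $s\ge0$. If $\partial T=Z$ and $\tau>0$, the homotopy formula \cite[4.1.9]{Fe} shows that
\[
T_\tau:=(\varphi_\tau)_\#T-\varphi_\#\big([0,\tau]\times Z\big)
\]
is again a filling of $Z$. Since $|Y|\le1$,
\[
\mass(T_\tau)\le e^{-h\tau}\,\mass(T)+\tau\,(1+\eta(\tau))\,\mass(Z).
\]
Here $\eta(\tau)\to0$ as $\tau\to0$, and $\eta$ depends only on the flow near the compact support of $Z$, not on $T$. Taking the infimum over $T$ we get
\[
(1-e^{-h\tau})\Fill(Z)\le\tau(1+\eta(\tau))\mass(Z).
\]
We divide by $\tau$ and let $\tau\to0$ to obtain \eqref{eqfill}.

It remains to prove optimality for $\delta=k\in\{0,\dots,m-2\}$. Let $\Gamma$ be a torsion-free cocompact lattice of orientation preserving isometries of $\mathbb H^{k+1}$. Let it act on $\mathbb H^{k+1}\subset\mathbb H^m\subset\hn$, trivially in the normal directions. Then $\Sigma=\Gamma\backslash\mathbb H^m$ is Fuchsian and totally geodesic in $M=\Gamma\backslash\hn$, so equality holds in (ii).

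Let $T^r\subset\Sigma$ be the oriented tube of radius $r$ about the core. The nearest point projection $M\to\Sigma$ is $1$-Lipschitz. Since $\Sigma$ is connected and noncompact, the constancy theorem \cite[4.1.7]{Fe} shows that it maps every filling of $\partial T^r$ to $T^r$. Therefore $\Fill(\partial T^r)=\mass(T^r)$, and
\[
\frac{\mass(\partial T^r)}{\Fill(\partial T^r)}=\frac{J(r)}{\int_0^rJ}.
\]
The infimum over $r$ is $h(m,k)$. \qed

\section{Proof of Theorem \ref{rigid}}\label{proofrigid}

Throughout this section $m=N$ and $\lambda:=\Lambda_p(N,\delta)<(Q/p)^p$. By Lemma \ref{basic}(i) we have $\delta>0$. Being convex cocompact, $\Gamma$ is then nonelementary. The tensors $V$ and $S$ are real analytic. The angle under which the limit set $L$ is seen from $x$ tends to zero as the distance from $x$ to the convex hull of $L$ tends to infinity. Consequently
\begin{equation}\label{tinf}
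t\to1\qquad\text{at infinity in }M.
\end{equation}

\begin{lem}\label{variance}
If $\langle SV,V\rangle\equiv0$, then $M$ is Fuchsian.
\end{lem}

\begin{proof}
Let $E\subset\hn$ be the smallest totally geodesic subspace whose boundary contains $L$. It is $\Gamma$-invariant. For $x\in E$ the vectors $\nu_\xi(x)$, $\xi\in L$, and $V(x)$ are tangent to $E$. The number $\langle SV,V\rangle(x)$ is the variance of $\xi\mapsto\langle\nu_\xi(x),V(x)\rangle$, so this function is constant on $L$. If $V(x)\ne0$, then $L$ lies in a proper round subsphere of $\partial_\infty E$, against the minimality of $E$. Thus $V=0$ on $E$.

If there were a point of $\partial_\infty E$ outside $L$, then $|V(x)|$ would tend to $1$ as $x\in E$ approaches that point. Hence $L=\partial_\infty E$. So $E$ is the convex hull of $L$, and $\Gamma$ acts cocompactly on it. Finally $E\ne\hn$, because $\delta<N-1$.
\end{proof}

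\noindent{\bf Proof of Theorem \ref{rigid}.}
By Theorem \ref{main} we only need to show that $\lambda_p(M)>\lambda$ when $M$ is not Fuchsian. Let $g$ be given by Lemma \ref{profile}. Lemma \ref{field} and \eqref{keyN} yield the improved inequality
\begin{equation}\label{improved}
\int_M|\nabla u|^p\dd v-\lambda\int_M|u|^p\dd v\ge\int_MW|u|^p\dd v,
\end{equation}
where
\[
W:=\big[\mathcal Lg-\lambda-\Phi_p(g)\big](t)+(1+\delta)\Big(\frac{g(t)}t-g'(t)\Big)\langle Se,e\rangle\ge0 .
\]
By Lemma \ref{variance} and analyticity, $\langle SV,V\rangle>0$ almost everywhere. The analytic function $t^2<1$ is not constant, by \eqref{tinf}, so its level sets have measure zero. Lemma \ref{profile}(b) now shows that $W>0$ almost everywhere.

Suppose that $\lambda_p(M)=\lambda$, and choose $u_j$ with $\|u_j\|_p=1$ and $\|\nabla u_j\|_p^p\to\lambda$. By Rellich's theorem, a subsequence converges in $L^p_{\rm loc}$ and almost everywhere. By \eqref{improved} and Fatou's lemma, the limit is zero.

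We apply Lemma \ref{field} once more, now with $Y=kV$ and $k=(Q/p)^{p-1}$. By \eqref{trS} and \eqref{H} we have $\Div V=Q-\delta+\delta t^2$, so that
\[
\int_M|\nabla u_j|^p\dd v\ge\int_M\big[k(Q-\delta+\delta t^2)-\Phi_p(kt)\big]|u_j|^p\dd v .
\]
The bracket is bounded, and by \eqref{tinf} it tends to $(Q/p)^p$ at infinity. Since $u_j\to0$ in $L^p_{\rm loc}$, we obtain $\lambda\ge(Q/p)^p$, a contradiction. \qed

\section{Proof of Theorem \ref{counter}}\label{proofcounter}

Fix $p>2$ and set
\[
\beta:=\frac1{p-1}\in(0,1),\qquad I_\beta:=\int_{-\infty}^\infty(\cosh r)^{-\beta}\dd r,\qquad K_\beta:=\int_0^\infty\Big(\frac{\sinh r}{\cosh^2r}\Big)^{\beta}\dd r .
\]
Let $M_\ell$ be the hyperbolic surface obtained by attaching funnels to a pair of pants whose three boundary geodesics have length $\ell$. Let $1-\varepsilon$ be its critical exponent. We compare both sides of \eqref{eqmain} as $\ell\to0$.

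\begin{lem}\label{pants}
As $\ell\to0$ one has $0<\varepsilon\to0$ and $\lambda_p(M_\ell)\le(1+o(1))\,\pi I_\beta^{1-p}\,\varepsilon$.
\end{lem}

\begin{proof}
Define $\rho>0$ by $\ell\cosh\rho=1$. By the collar lemma \cite[Chapter 4]{Bus}, $M_\ell$ contains three disjoint ends $E_i=(-\rho,\infty)\times\mathbb R/\mathbb Z$ with metric ${\rm d}r^2+\ell^2\cosh^2r\dd\theta^2$. Their complement $\Omega_\ell$ converges, in the bi-Lipschitz sense, to the thrice punctured sphere truncated along the horocycles of length one. Hence, with $\bar u$ the mean of $u$ on $\Omega_\ell$ and with $C$ denoting constants independent of small $\ell$,
\begin{equation}\label{thick}
\int_{\Omega_\ell}(u-\bar u)^2+\int_{\partial\Omega_\ell}(u-\bar u)^2\le C\int_{\Omega_\ell}|\nabla u|^2 .
\end{equation}

For $s>1$ let $\chi_s\in W^{1,s}(M_\ell)$ be the continuous function which equals $1$ on $\Omega_\ell$ and is proportional to $\int_r^\infty(\cosh)^{-1/(s-1)}$ on each $E_i$. Since the pair of pants has area $2\pi$,
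\[
\int\chi_s^s\dd v=2\pi+o(1),\qquad\int|\nabla\chi_s|^s\dd v=(3+o(1))\,\ell\,I_{1/(s-1)}^{1-s}.
\]
Thus
\begin{equation}\label{upper}
\lambda_p(M_\ell)\le(1+o(1))\frac{3\ell}{2\pi}I_\beta^{1-p},\qquad\lambda_2(M_\ell)\le C\ell .
\end{equation}

We also need a lower bound for $\lambda_2(M_\ell)$. Asymptotics of this kind are well known, see \cite{Bur}, and we give a direct argument. Let $u\in C_c^\infty(M_\ell)$, let $D:=\|\nabla u\|_2$, and let $u_i$ be the mean of $u$ on $\partial E_i$. By the Cauchy--Schwarz inequality, $u_i^2\le\frac\pi\ell\int_{E_i}|\nabla u|^2$. By \eqref{thick}, $|u_i-\bar u|\le CD$. Therefore
\[
|\bar u|\le\Big(\sqrt{\frac{\pi}{3\ell}}+C\Big)D .
\]
The field $\tanh r\,\partial_r$ on $E_i$ has divergence $1$ and length at most $1$. So $f:=u-\bar u\chi_2$ satisfies
\[
\int_{E_i}f^2\le2\int_{\partial E_i}f^2+4\int_{E_i}|\nabla f|^2.
\]
Together with \eqref{thick} this gives $\|f\|_2\le C(D+|\bar u|\sqrt\ell)\le CD$. Hence
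\[
\|u\|_2\le|\bar u|\,\|\chi_2\|_2+CD\le(1+o(1))\sqrt{\frac{2\pi^2}{3\ell}}\;D,
\]
that is, $\lambda_2(M_\ell)\ge(1-o(1))\,3\ell/(2\pi^2)$.

By \eqref{EPS} and \eqref{upper}, for small $\ell$ we have $\varepsilon<1/2$ and $\lambda_2(M_\ell)=\varepsilon(1-\varepsilon)$. Thus $\varepsilon\to0$ and $\varepsilon\ge(1-o(1))\,3\ell/(2\pi^2)$. The claim now follows from \eqref{upper}.
\end{proof}

\begin{lem}\label{modelasym}
As $\varepsilon\to0$ one has $\Lambda_p(2,1-\varepsilon)\ge(1-o(1))\,K_\beta^{1-p}\,\varepsilon$.
\end{lem}

\begin{proof}
Here $J=(\cosh r)^{2-\varepsilon}(\sinh r)^{\varepsilon-1}$. Thus $\int_0^1J=1/\varepsilon+O(1)$, and $\int_0^\infty J^{-\beta}\to K_\beta$ by dominated convergence. H\"older's inequality gives
\[
\sup|w|^p\le(K_\beta+o(1))^{p-1}\int_0^\infty|w'|^pJ.
\]
On $[1,\infty)$ we have $J'/J\ge2\tanh1-\coth1>1/5$. An integration by parts and H\"older's inequality then give $\int_1^\infty|w|^pJ\le(5p)^p\int_1^\infty|w'|^pJ$. Adding the contributions of $[0,1]$ and $[1,\infty)$,
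\[
\int_0^\infty|w|^pJ\le(1+o(1))\frac{K_\beta^{p-1}}{\varepsilon}\int_0^\infty|w'|^pJ . \qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{counter}.}
By Lemmas \ref{pants} and \ref{modelasym}, $M_\ell$ is the required surface for small $\ell$, provided that $G(\beta):=\pi^\beta K_\beta/I_\beta<1$. In terms of Euler's Beta and Gamma functions,
\[
I_\beta=\mathrm B\Big(\frac\beta2,\frac12\Big),\qquad K_\beta=\frac12\,\mathrm B\Big(\frac{1+\beta}2,\frac\beta2\Big),\qquad
G(\beta)=\frac{\pi^{\beta-\frac12}\,\boldsymbol\Gamma\big(\frac{1+\beta}2\big)^2}{2\,\boldsymbol\Gamma\big(\beta+\frac12\big)} .
\]
Let $\Psi=\boldsymbol\Gamma'/\boldsymbol\Gamma$. The derivative $\Psi'$ is decreasing and $\Psi'(x)\le x^{-1}+x^{-2}$. So for $0<\beta\le1$
\[
(\log G)'=\log\pi+\Psi\Big(\frac{1+\beta}2\Big)-\Psi\Big(\beta+\frac12\Big)\ge\log\pi-\frac{\beta}{1+\beta}-\frac{2\beta}{(1+\beta)^2}\ge\log\pi-1>0 .
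\]
Since $G(1)=1$, it follows that $G<1$ on $(0,1)$. \qed

\end{document}
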